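\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\parskip 0.3cm
\newcommand{\dn}{\mathop{\rm dn}\nolimits}
\newcommand{\sn}{\mathop{\rm sn}\nolimits}
\newcommand{\cn}{\mathop{\rm cn}\nolimits}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{center}
{\Large \bf The Lightest Holographic Pseudo-Goldstone Higgs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A holographic pseudo-Goldstone Higgs receives a finite squared mass, which is a loop factor smaller than the squared mass $M^2$ of the first resonance. We determine how much further this contribution can be suppressed. For a bulk gauge field or fermion we minimize the one-loop potential exactly over all warp factors, dilaton and mass profiles, brane kinetic terms and deconstructions. The minimum is reached by a background given by a Jacobi elliptic function. It gains a factor $1/\ell$ over AdS, where $\ell$ is the logarithm of the ratio between the resonance mass and the light mass. We then drop the extra dimension and allow arbitrary spectral densities, assuming only unitarity, a mass gap and a loop integrand of fixed sign. We prove a lower bound in this case too, show that the best possible factor at large $\ell$ is $\pi^2/\ell^2$, and construct spectra that reach it. As an application we obtain upper limits on top-partner masses that hold for any number of resonances.
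\end{abstract}

\section{Introduction}

If the Higgs is a pseudo-Goldstone boson (PGB) of a strong sector~\cite{KG}, it can be much lighter than the other composite states. Contino, Nomura and Pomarol~\cite{CNP} made this idea calculable by identifying the PGB with the fifth component of a gauge field~\cite{Hosotani} in a slice of AdS. They found a finite squared mass, one loop factor below that of the first Kaluza-Klein (KK) state. In the SO(5)/SO(4) version of the theory~\cite{ACP}, with hypercharge neglected, the gauge contribution is
\begin{equation}
 m_H^2=\frac{9g^2}{64\pi^2}\,\Lambda_0^2 ,
\label{eq:mH}
\end{equation}
with $\Lambda_0$ of the order of the KK mass $M$. Since no resonance has been seen, it is important to know how small $\Lambda_0/M$ can be.

This question has so far been studied model by model. Falkowski~\cite{Falkowski} expressed the potential in terms of the mode functions of an arbitrary warp factor, and gave an approximate formula for it. Others have added brane kinetic terms~\cite{Archer}, lowered the UV scale~\cite{Croon}, or replaced the KK tower by a gapped continuum~\cite{Continuum}. In four dimensions the potential is usually computed with a few resonances~\cite{MPW,MSS,PR}, as was done for the pion mass difference~\cite{Das}. The minimal choice gives $\Lambda_0\geq M$. In the top sector it leads to the inequality of Pomarol and Riva~\cite{PR},
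\begin{equation}
 m_h^2\geq\frac{3}{\pi^2}\frac{m_t^2}{f^2}\,M^2 ,
\label{eq:PR}
\end{equation}
where $f$ is the decay constant and $M$ is now the top-partner mass. These inequalities rely on the truncation of the spectrum. To our knowledge neither the best geometry nor a bound for arbitrary spectra has been found.

In this paper we solve both problems. Let $m_0=gf/\sqrt2$ and $\ell=\ln(4M/m_0)$. We first show that an elliptic background gives the smallest potential among all 5D backgrounds with the same $m_0$ and $M$. This holds for every value of the Higgs field, and for every $M/m_0$ at or above its flat-space value $\pi/2$. It implies
\begin{equation}
 \Lambda_0^2>\frac{M^2}{\ell}\qquad\text{(any 5D background)},
\label{eq:res1}
\end{equation}
and the ratio of the two sides tends to one at large $\ell$ in the elliptic background. We then consider any strong sector whose loop integrand has a fixed sign. We derive an explicit lower bound, and find that the optimum at large $\ell$ is
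\begin{equation}
 \inf\Lambda_0^2=\frac{\pi^2M^2}{\ell^2}\left[1+O\!\left(\frac{\ln\ell}{\ell}\right)\right]
 \qquad\text{(any such strong sector)}.
\label{eq:res2}
\end{equation}
The spectra that reach Eq.~(\ref{eq:res2}) thus give a Higgs parametrically lighter than any of the 5D backgrounds. Both bounds have counterparts for the top quark.

All our statements concern the one-loop contribution of a single sector. They do not restrict cancellations between sectors, whether these are tuned or due to light partners as in the twin Higgs~\cite{Twin}.

Section~\ref{sec:frame} defines the class of 5D theories. In section~\ref{sec:model} we present the elliptic model and prove that it is optimal. General strong sectors are treated in section~\ref{sec:general}. Section~\ref{sec:pheno} compares the results with earlier models, and section~\ref{sec:concl} concludes. Some computations are collected in the Appendix.

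\section{Higgs Potential in a General Background}
\label{sec:frame}

We take the metric $a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$, with a UV brane at $z=0$ and an IR brane at $z=L$. The gauge coupling may depend on $z$ through a dilaton. At Euclidean momentum squared $s$, a transverse gauge field obeys
\begin{equation}
 (wA')'=s\,wA ,\qquad w(z)=a(z)/g_5^2(z).
\label{eq:eom}
\end{equation}
The modes of a fermion, rescaled by $a^2$, obey $\psi_L'+\mu\psi_L=m\psi_R$ and $-\psi_R'+\mu\psi_R=m\psi_L$, where $\mu(z)$ is $a$ times the bulk mass. Setting $\psi_L=\sqrt w\,A$ and $w=\exp(-2\int\mu\,dz)$ gives Eq.~(\ref{eq:eom}) again, with $s=-m^2$. We allow any positive $w$ such that $w$ and $1/w$ are integrable.

Let $T(s)$ be the matrix that transports $(A,wA')$ from $0$ to $L$. It has unit determinant. We define
\begin{equation}
 Q(s)=T_{12}T_{21}=T_{11}T_{22}-1=\frac{s}{m_0^2}+O(s^2),
 \qquad \frac1{m_0^2}=\int\! w\,dz\int\!\frac{dz}{w}.
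\label{eq:Q}
\end{equation}
We also allow factors $\left(\begin{smallmatrix}1&0\\ cs&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&c\\ 0&1\end{smallmatrix}\right)$ in $T$, with $c>0$. They add $c$ to the first and second integral, respectively. The first describes a brane kinetic term common to the multiplet, or a site of a deconstructed model. The second describes a link, or a brane scalar with a finite vacuum expectation value.

Consider one bulk multiplet, in any representation, with Neumann ($+$) or Dirichlet ($-$) conditions for its components. A Higgs background $\theta=h/f$ can be gauged away at the price of rotating the Neumann subspace of one brane. Any pair of subspaces decomposes into blocks of dimension one or two. In a block of dimension two the Neumann directions form an angle $\alpha$, and the determinant of the boundary conditions is
\begin{equation*}
 T_{12}T_{21}\cos^2\alpha+T_{11}T_{22}\sin^2\alpha=Q(s)+x,\qquad x\equiv\sin^2\alpha .
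\end{equation*}
The block therefore contributes~\cite{Falkowski}
\begin{equation}
 V=\frac{N}{32\pi^2}\int_0^\infty\! ds\,s\,\ln\left[1+\frac{x}{Q(s)}\right],
\label{eq:V}
\end{equation}
with $N=3$ for a vector and $N=-4$ for a Dirac fermion. At small $x$,
\begin{equation}
 V\simeq\frac{N}{32\pi^2}\,x\,m_0^2\Lambda_0^2,\qquad
 \Lambda_0^2\equiv\int_0^\infty\frac{s\,ds}{m_0^2\,Q(s)} .
\label{eq:Lambda0}
\end{equation}
In SO(5)/SO(4) the three $W$ bosons have $x=\frac12\sin^2\theta$ and $m_0^2=g^2f^2/2$, which gives Eq.~(\ref{eq:mH}).

We will need a few facts about the spectrum, familiar from Hill's equation~\cite{MW}. The function $Q$ is entire, of order at most $1/2$. For $0\leq x\leq1$ the zeros of $Q+x$ are real and non-positive, since they are minus the squared masses. In particular
\begin{equation}
 1+Q(s)=\prod_j\left(1+\frac{s}{e_j}\right),\qquad 0<e_1\leq e_2\leq\cdots .
\label{eq:prod}
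\end{equation}
Also, $Q$ has no critical value in $(-1,0)$, because a nearby value of $x$ would give complex zeros.

We assume that there is at least one heavy state, and denote the two lowest masses by $m(x)$ and $M(x)$. We write $\bar m=m(1)$ and $M=M(1)$. As $s$ decreases from zero, $Q$ falls to $-1$ at $-\bar m^2$, stays below $-1$ until $-M^2$, and returns to zero at $-M(0)^2$. The light state is the standard-model particle, with $m(x)^2\simeq xm_0^2$ at small $x$. By Sturm interlacing, $\bar m$ and $M$ are the lowest $(+,-)$ and $(-,+)$ masses, in some order. A multiplet that has components with mixed boundary conditions, such as the SO(5) gauge multiplet, thus always contains a new particle of mass at most $M$.

\section{A Model}
\label{sec:model}

Let $k\in[0,1)$ be an elliptic modulus, $k'=\sqrt{1-k^2}$, and $K$ and $E$ the complete elliptic integrals. The model is defined by
\begin{equation}
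 w(z)=w_0\,\dn^2(Mz,k),\qquad L=K/M .
\label{eq:model}
\end{equation}
We mark its quantities with a star where needed. For $k=0$ it is flat space. For a gauge field Eq.~(\ref{eq:model}) can be produced by a dilaton. For a fermion it corresponds to $\mu=Mk^2\sn\cn/\dn$, which vanishes on both branes and satisfies
\begin{equation*}
 \mu''=2\mu^3-2(1+k'^2)M^2\mu .
\end{equation*}
This is the profile of an odd scalar with a quartic potential on a flat interval, as used in Ref.~\cite{GGH} to localize fermions. The model corresponds to a particular ratio of the Yukawa and quartic couplings of that scalar.

\subsection{The Higgs mass at one loop}

In this background Eq.~(\ref{eq:eom}) is the one-gap Lam\'e equation~\cite{MW}. The lowest $(+,-)$ mode is $\cn/\dn$, of mass $k'M$. The lowest $(-,+)$ mode is $\sn/\dn$, of mass $M$. Eq.~(\ref{eq:Q}) gives
\begin{equation}
 \frac{M}{m_0}=\frac{E}{k'} .
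\label{eq:k}
\end{equation}
The right side has derivative $(E-k'^2K)/(kk'^3)>0$, so it fixes $k$ uniquely for each $M/m_0\geq\pi/2$. We show in the Appendix that
\begin{equation}
 Q_*=\sinh^2\kappa_*,\qquad
 \kappa_*(s)=\int_0^s\frac{(Ku+EM^2)\,du}{2M\sqrt{u(u+k'^2M^2)(u+M^2)}} .
\label{eq:kstar}
\end{equation}
This determines the potential through Eq.~(\ref{eq:V}). We also show there that the value $\Lambda_*$ of $\Lambda_0$ satisfies
\begin{equation}
 \frac1K+\frac1{2K^2}\;\leq\;\frac{\Lambda_*^2}{M^2}\;\leq\;
 E^2\left(\frac1K+\frac1{K^2}+\frac5{8K^3}+\frac3{16K^4}\right).
\label{eq:bracket}
\end{equation}

For $k\to1$ we have $E\to1$ and $\ell-K\to0$, where $\ell=\ln(4E/k')$. Hence $\Lambda_*^2\simeq M^2/\ell$. Moreover $d\ell/dk=E^{-1}dK/dk$ and $E\geq1$, so $\ell-K$ decreases to zero. It follows that $K\leq\ell$ for all $k$.

\subsection{Optimality of the model}
\label{subsec:opt}

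We now prove the following statement.

{\it Take any background of section~\ref{sec:frame} and any vacuum $0<x_0\leq1$. There is an elliptic background with the same light mass $m(x_0)$ such that
\begin{equation}
 Q_*(s)\geq Q(s)\quad\text{for all } s>0,\qquad
 M_*(x)\geq M(x)\quad\text{for all } 0\leq x\leq1 .
\label{eq:dom}
\end{equation}
The same holds with $m_0$ fixed instead of $m(x_0)$. Equality at a single $s>0$ requires $Q=Q_*$.}

The elliptic model thus has a smaller $|V|$ and a heavier first KK state at the same time. The proof uses the conformal map that Marchenko and Ostrovskii introduced for Hill's equation~\cite{MO}. Comparing such maps is a known tool in that subject~\cite{KK}.

We begin with an arbitrary background. Away from the half-line $s\leq0$, $Q$ avoids $[-1,0]$. We can therefore write $Q=\sinh^2\kappa$, with $\kappa$ analytic, $\re\kappa>0$, and $\kappa$ real for $s>0$. By Eq.~(\ref{eq:prod}),
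\begin{equation*}
 G(s)\equiv2\ln\cosh\kappa=\sum_j\ln\left(1+\frac{s}{e_j}\right)
\end{equation*}
has $\im G>0$ and $\im G'<0$ in the upper half-plane $\mathbb H$. Hence $\kappa$ is never real in $\mathbb H$. Since it increases along $s>0$, we have $\im\kappa>0$ in $\mathbb H$.

Now follow the real axis to the left. The function $\kappa$ runs down the positive axis to $0$, and then up the imaginary axis to $i\pi/2$ at $s=-\bar m^2$. It moves horizontally to a point $\eta+i\pi/2$, reached at some $s_0$, and returns to $i\pi/2$ at $s=-M^2$. It then continues up the imaginary axis until $s=-M(0)^2$. The interval $I=(-M(0)^2,\infty)$ is thus mapped into the boundary of the slit quadrant
\begin{equation*}
 D_\eta=\{\re\kappa>0,\ \im\kappa>0\}\setminus\{t+i\pi/2:\ 0<t\leq\eta\}.
\end{equation*}

No point of $\mathbb H$ is mapped to the slit. At such a point $G(s)-G(s_0)$ would be real and non-positive, so $[G(s)-G(s_0)]/(s-s_0)$ would have a non-negative imaginary part. But this quotient is the average of $G'$ over a segment, and its imaginary part is negative. The same average between two points of $\mathbb H$ shows that $G$, and hence $\kappa$, is injective. So $\kappa$ maps $\mathbb H$ one-to-one into $D_\eta$.

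In the elliptic model the map is also onto. Eq.~(\ref{eq:kexpl}) of the Appendix shows that $\kappa_*$ is imaginary for all $s\leq-M_*^2$, and that $\kappa_*\to\infty$ as $|s|\to\infty$. The whole boundary of $\mathbb H$ therefore goes to the boundary of $D_{\eta_*}$, and the image is both open and closed in $D_{\eta_*}$. By Eq.~(\ref{eq:kstar}) the length of the slit is
\begin{equation*}
 \eta_*(k)=\int_{k'^2}^{E/K}\frac{(E-K\sigma)\,d\sigma}{2\sqrt{\sigma(\sigma-k'^2)(1-\sigma)}} .
\end{equation*}
This is continuous, vanishes as $k\to0$ and diverges as $k\to1$. Let $k_1$ be the smallest modulus with $\eta_*(k_1)=\eta$.

With this modulus, $\Phi=\kappa_*^{-1}\circ\kappa$ maps $\mathbb H$ into itself, and
\begin{equation}
 Q(s)=Q_*(\Phi(s)).
\label{eq:sub}
\end{equation}
On $I$ the function $\Phi$ has finite real boundary values, with $\Phi(0)=0$. Its Herglotz representation is therefore
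\begin{equation*}
 \Phi(s)=\beta s+\int_{\sigma\geq M(0)^2}\frac{s\,d\nu(\sigma)}{\sigma(\sigma+s)},\qquad\beta\geq0,\quad d\nu\geq0 .
\end{equation*}
Thus $\Phi$ is increasing and concave on $I$. By Eq.~(\ref{eq:sub}) it sends $-m(x)^2$ to $-m_*(x)^2$ and $-M(x)^2$ to $-M_*(x)^2$.

The overall scale $M_*$ is still free, and changing it multiplies $\Phi$ by a constant. We choose it so that $m_*(x_0)=m(x_0)$. The concave function $\Phi(s)-s$ then vanishes at $0$ and at $-m(x_0)^2$, so $\Phi(s)\leq s$ outside the interval between them. For $s>0$ this gives the first inequality of Eq.~(\ref{eq:dom}), because $Q_*$ is increasing. At $s=-M(x)^2$ it gives the second, with $x=0$ following by continuity. To fix $m_0$ instead, we set $\Phi'(0)=1$, and again $\Phi(s)\leq s$. Equality at some $s>0$ forces $\nu=0$ and $\Phi(s)=s$. This completes the proof.

We can also compare at equal $m_0$ and equal $M\geq\pi m_0/2$. Let $k$ solve Eq.~(\ref{eq:k}). Eq.~(\ref{eq:dom}) implies $k\leq k_1$, so $\eta_*(k)\leq\eta$ and $D_\eta\subset D_{\eta_*(k)}$. The map $\Phi$ can then be defined with the modulus $k$, and it is real on $(-\bar m^2,\infty)$. Concavity gives $Q\leq Q_*$ for $s>0$ as before. Using Eq.~(\ref{eq:bracket}) and $K\leq\ell$, we conclude that every background satisfies
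\begin{equation}
 \Lambda_0^2\;\geq\;\Lambda_*^2\;\geq\;M^2\left(\frac1\ell+\frac1{2\ell^2}\right).
\label{eq:bound5}
\end{equation}

\section{Pseudo-Goldstone Bosons of a General Strong Sector}
\label{sec:general}

The form factor $1/Q$ has no zeros. This need not be so if several bulk multiplets mix, or if there is no extra dimension at all. In this section we consider any contribution of the form
\begin{equation}
 V=\frac{N}{32\pi^2}\int_0^\infty\! ds\,s\,W(s)\equiv\frac{N}{32\pi^2}\,m^2\Lambda^2 ,
\label{eq:Vgen}
\end{equation}
where $m<M$ is the physical mass of the light particle. We assume that
\begin{enumerate}
\item[(i)] $W=\ln(1+m^2/s)+W_H$, where $W_H$ is analytic outside the cut $s\leq-M^2$ and real for $s>-M^2$;
\item[(ii)] $|\im W|\leq\pi$;
\item[(iii)] $W(s)\geq0$ for $s>0$.
\end{enumerate}
The first condition expresses the mass gap and the second follows from unitarity, as we now check.

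For the $W$ bosons of SO(5)/SO(4) we have $N=9$ and $W=\ln(\Pi_x/\Pi_0)$, where~\cite{ACP,PR}
\begin{equation}
\begin{gathered}
 \Pi_x=\frac{s}{g_0^2}+(1-x)\Pi_V+x\,\Pi_A,\qquad x=\tfrac12\sin^2\theta,\\
 \Pi_V=s\int_{M^2}^\infty\frac{\rho_V\,d\sigma}{\sigma+s},\qquad
 \Pi_A=\frac{f^2}{2}+s\int_{M^2}^\infty\frac{\rho_A\,d\sigma}{\sigma+s}.
\end{gathered}
\label{eq:Pi}
\end{equation}
The spectral densities are non-negative, and may be discrete or continuous. Both $\Pi_x$ and $\Pi_0$ map $\mathbb H$ into itself, which gives (ii). Both are increasing for $s>-M^2$, where their only zeros are $-m_W^2$ and $0$. This gives (i). Condition (iii) is Witten's inequality $\Pi_A\geq\Pi_V$, which holds in vector-like gauge theories~\cite{Witten} and in the theories of section~\ref{sec:frame}. Since $W$ is concave in $x$, we have $V\leq m_H^2v^2/2$ with $v=f\sin\theta$. Hence $\Lambda_0\geq\Lambda$, if $\Lambda_0$ is defined by Eq.~(\ref{eq:mH}) with $g=2m_W/v$.

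For the top, let $t_L$ and $t_R$ mix with Dirac fermions of masses $m_n\geq M$. In the given vacuum the form factors are
\begin{equation*}
 \Pi_{L,R}=1+\sum_n\frac{|F_n^{L,R}|^2}{s+m_n^2},\qquad
 M_t=\sum_n\frac{F_n^LF_n^{R*}m_n}{s+m_n^2}.
\end{equation*}
The part of the potential due to the Yukawa coupling has $N=-12$ and
\begin{equation}
 W=\ln\left[1+\frac{|M_t|^2}{s\,\Pi_L\Pi_R}\right].
\label{eq:Wtop}
\end{equation}
Here (iii) is automatic. To check the other conditions, put $s=-\omega^2$ and define
\begin{equation*}
 \Gamma(\omega)=\omega+\frac12\sum_{n,\pm}\frac{u_{n\pm}u_{n\pm}^\dagger}{\pm m_n-\omega},
 \qquad u_{n\pm}=\begin{pmatrix}F_n^L\\ \pm F_n^R\end{pmatrix}.
\end{equation*}
Then $e^W=\det\Gamma/(\Gamma_{11}\Gamma_{22})$ is the ratio of $1/(\Gamma^{-1})_{11}$ and $\Gamma_{11}$. Both lie in $\mathbb H$ when $\omega$ does, which gives (ii). For $0<\omega<M$ the matrix $\Gamma$ is strictly increasing, starting from eigenvalues $\pm|M_t(0)|$. Its determinant has only the simple zero $\omega=m_t$ there, which gives (i).

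\subsection{A lower bound}

Conditions (i) and (ii) imply the dispersion relation
\begin{equation}
 W(s)={\rm const}+\int_0^\infty\! d\sigma\,\xi(\sigma)\left[\frac1{\sigma+s}-\frac1{\sigma+M^2}\right].
\label{eq:disp}
\end{equation}
Here $\xi=1$ below $m^2$, $\xi=0$ between $m^2$ and $M^2$, and $|\xi|\leq1$ above $M^2$.

We apply to $W$ the $n$-point Gauss quadrature for the weight $s$ on an interval $[0,S]$. Let $p_n$ be the corresponding orthogonal polynomial, with $p_n(0)=1$. The rule is exact on constants, and on the polynomial $[1-p_n(s)^2/p_n(-\sigma)^2]/(\sigma+s)$. Its error on $1/(\sigma+s)$ is therefore
\begin{equation}
 R_n(\sigma)=\frac1{p_n(-\sigma)^2}\int_0^S\frac{s\,p_n(s)^2}{\sigma+s}\,ds>0 .
\label{eq:Rn}
\end{equation}
By (iii) the quadrature sum is non-negative, and so is the integral over $s>S$. Hence $m^2\Lambda^2\geq\int\xi R_n\,d\sigma$. We set $S=4(n+1)^2/\tau^2$ and let $n\to\infty$, as detailed in the Appendix. For every $\tau>0$ we obtain
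\begin{equation}
 m^2\Lambda^2\geq\int_0^{m^2}\!R\,d\sigma-\int_{M^2}^\infty\!R\,d\sigma,
 \qquad R(\sigma)=2\sigma\,\frac{K_1(\tau\sqrt\sigma)}{I_1(\tau\sqrt\sigma)} .
\label{eq:explicit}
\end{equation}

As an example take $\tau=6/M$. The function $e^{2z}K_1(z)/I_1(z)$ is decreasing, and $K_1(6)/I_1(6)<2.2\times10^{-5}$, so the second integral is below $10^{-5}M^4$. From the power series of the Bessel functions, the first exceeds $0.094\,m^2M^2$ for $M=10m$ and $0.109\,m^2M^2$ for $M=40m$. It is concave in $m^2$, since $R$ is decreasing by Eq.~(\ref{eq:Rn}). Therefore
\begin{equation}
 \Lambda>0.3\,M\qquad\text{for}\quad10\leq M/m\leq40 .
\label{eq:03}
\end{equation}

\subsection{The smallest mass for a large gap}

For large $\ell_m\equiv\ln(M/m)$ the bound can be made sharp:

{\it Conditions (i)--(iii) imply
\begin{equation}
 \Lambda^2\geq\frac{\pi^2M^2}{\ell_m^2}\left[1-C\,\frac{\ln\ell_m}{\ell_m}\right],
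\label{eq:sharp}
\end{equation}
and the coefficient $\pi^2$ cannot be increased.}

Here and below $C$ stands for numerical constants that do not depend on the theory. We set $M=1$, and may assume $\Lambda<1$. The substitution $s=\sinh^2y$ maps the strip $|\im y|<\pi/2$ onto the cut plane. Define
\begin{equation*}
 \varphi(s)=1+\frac{s\,W_H(s)}{m^2},\qquad
 B(y)=\varphi(\sinh^2y)\,\sinh(2y)\,e^{-y^2}.
\end{equation*}
The function $B$ is odd and analytic in the strip, with $B'(0)=2$. For $s>0$ the difference $\varphi-sW/m^2$ equals $1-(s/m^2)\ln(1+m^2/s)$, which lies between $0$ and $\min(1,m^2/2s)$. Thus $B\geq0$ for $y>0$, and
\begin{equation}
 \int_0^\infty\! B\,dy\leq\Lambda^2+Cm^2\ell_m .
\label{eq:B1}
\end{equation}

We next bound $B$ on the line $\im y=b\equiv\pi/2-1/\ell_m$. Since $\Lambda<1$, there is a point in $1\leq s\leq2$ where $0\leq W\leq m^2$, and there $|W_H|\leq1$. Since $|\im W_H|\leq2\pi$ in the strip, the gradient estimate for bounded harmonic functions gives $|dW_H/dy|\leq C\ell_m$ for $|\im y|\leq b$. So $|W_H|\leq C\ell_m(1+|y|)$ there, and
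\begin{equation}
 \int_{\im y=b}|B|\,|dy|\leq C\ell_m\,e^{2\ell_m}.
\label{eq:B2}
\end{equation}

We now use a quadrature formula on the positive zeros $j_n$ of $J_1$, of the kind found in Refs.~\cite{FO,Ogata}. The form we need, derived in the Appendix, is
\begin{equation}
 \int_0^\infty\! B\,dy=\frac{2B'(0)}{\tau^2}
 +\sum_n\frac{2B(j_n/\tau)}{\tau j_nJ_1'(j_n)^2}
 +\re\int_{ib}^{ib+\infty}\!B(y)\,\frac{H_1^{(1)}(\tau y)}{J_1(\tau y)}\,dy .
\label{eq:quad}
\end{equation}
The sum is non-negative. For large $\tau$ the Hankel asymptotics give $|H_1^{(1)}/J_1|\leq Ce^{-2\tau b}$ in the last integral. We choose $\tau b=\ell_m+2\ln\ell_m$, so that this integral is at most $C\ell_m^{-3}$ in modulus by Eq.~(\ref{eq:B2}). Eq.~(\ref{eq:B1}) then gives $\Lambda^2\geq4/\tau^2-C\ell_m^{-3}$, which is Eq.~(\ref{eq:sharp}).

To reach the bound, the form factor should vanish at the nodes of Eq.~(\ref{eq:quad}). We therefore take
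\begin{equation}
 \Pi_A-\Pi_V=\frac{f^2}{2}\,\varphi_\tau(s),\qquad
 \varphi_\tau=\left[\frac{2J_1(\tau y)}{\tau y}\right]^2e^{-y^2}.
\label{eq:best}
\end{equation}
This function is even in $y$, so it is analytic in the cut $s$-plane. It is non-negative for $s>0$ and equals one at $s=0$. In the closed strip $|\varphi_\tau|\leq Ce^{\pi\tau-(\re y)^2}$, so it falls faster than any power of $s$. Cauchy's formula gives
\begin{equation*}
 \varphi_\tau(s)=\int_1^\infty\frac{\rho(\sigma)\,d\sigma}{\sigma+s},\qquad
 \int_1^\infty|\rho|\,d\sigma\leq Ce^{\pi\tau}.
\end{equation*}
We realize Eq.~(\ref{eq:best}) by taking $\rho_V$ and $\rho_A$ to be the positive and negative parts of $f^2\rho/2\sigma$.

Now let $g_0f\to0$ at fixed $\theta$, and choose $e^{-\pi\tau}=[g_0f\ln(g_0f)]^2$. For $s\geq-1/2$ the integrals in Eq.~(\ref{eq:Pi}) then change $1/g_0^2$ only by a relative amount $O(1/\ln^2g_0f)$. Hence $\ell_m=-\ln(g_0f)+O(1)$ and $\pi\tau=2\ell_m+O(\ln\ell_m)$. Using $\sinh(2y)\,e^{-y^2}\leq2y$, we find
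\begin{equation*}
 \Lambda^2\leq\Lambda_0^2=\left[1+O(\ell_m^{-2})\right]\int_0^\infty\!\varphi_\tau\,ds
 \leq\frac{4}{\tau^2}\left[1+O(\ell_m^{-2})\right].
\end{equation*}
This matches Eq.~(\ref{eq:sharp}). Since $\ell-\ell_m$ is constant at fixed $\theta$, it also proves Eq.~(\ref{eq:res2}).

A finite number of narrow resonances is enough. Divide the cut into finitely many intervals, and move the integral of $\rho$ over each one to its left end. For a suitable division this changes $\varphi_\tau$ by less than $\epsilon/(1+s)^2$ on $s\geq0$, with $\epsilon$ as small as we like. Adding $2\epsilon/[(s+1)(s+2)]$ restores positivity, and a rescaling by $1+O(\epsilon)$ restores the value at $s=0$. The result obeys both Weinberg sum rules, and is described by the Lagrangian of Ref.~\cite{MSS} for vector and axial resonances. Its couplings are chosen by hand, and we do not claim that a symmetry enforces them.

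\section{Phenomenological Scales and Comparison with Earlier Models}
\label{sec:pheno}

We first compare with the AdS background of Ref.~\cite{CNP}, where $w\propto1/z$ for $L_0\leq z\leq L_1$. For $L_0\ll L_1$ the $(-,+)$ and $(-,-)$ masses are the zeros of $J_0$ and $J_1$, in units of $1/L_1$. The sums of their inverse squares are $1/4$ and $1/8$. Each non-zero $(+,+)$ mass lies above the corresponding $(-,+)$ mass. Writing $Q$ as a product over its zeros, we get
\begin{equation*}
 \frac{m_0^2Q}{s}\leq\left(1+\frac{s}{M^2}\right)e^{\gamma s/M^2},\qquad
 \gamma=\tfrac38(2.405)^2-1\simeq1.17 .
\end{equation*}
The two-point Gauss--Laguerre rule bounds the resulting integral from below:
\begin{equation*}
 \frac{\Lambda_0^2}{M^2}>\frac{\gamma+3}{\gamma^2+4\gamma+2}>0.51 .
\end{equation*}
There is thus no logarithmic suppression in AdS.

The Planck--TeV hierarchy corresponds to $M/m_0\simeq10$. At this value the elliptic model has $K\simeq3.68$ and $E\simeq1.016$, and the comparison is as follows.
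\begin{center}
\begin{tabular}{lc}
\hline
 Theory & $\Lambda_0^2/M^2$\\ \hline
 Two resonances~\cite{MSS,PR} & $\geq1$\\
 AdS~\cite{CNP,ACP} & $>0.51$\\
 Elliptic model (the 5D minimum) & between $0.30$ and $0.38$\\
 Any sector obeying (i)--(iii), for $10\leq M/m_W\leq40$ & $>0.09$\\ \hline
\end{tabular}
\end{center}
The gain over AdS is moderate, and Eq.~(\ref{eq:bound5}) shows that no change of the background can make it large. Perturbativity, $M\lesssim4\pi f$, requires $\ell\lesssim5$ for the weak coupling. Eq.~(\ref{eq:res2}) therefore settles the parametric behavior, while Eq.~(\ref{eq:explicit}) is the one to use for numbers.

The leading term of Eq.~(\ref{eq:bound5}) is also reached by $w\propto e^{-2\mu z}$, that is, by a linear dilaton or a constant fermion mass in flat space. The form factor of this case is known~\cite{SSS,Falkowski}: $Q=s\sinh^2(L\sqrt{s+\mu^2})/(s+\mu^2)$. For $\mu L\gg1$ it gives $M\simeq\mu$, $\ell\simeq\mu L$ and $\Lambda_0^2\simeq\mu/L$. Our result shows that this background is asymptotically optimal, and that it lies strictly above the elliptic one at every finite $\ell$. The elliptic model does not by itself explain the Planck scale, since $w$ changes only by a factor $k'^2$. Any warped region added for that purpose leaves the theory subject to Eq.~(\ref{eq:bound5}).

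We turn to the top partners. Take one bulk fermion in the ${\bf 14}$ of SO(5). Let only $q_L$ be Neumann on the UV brane, and only the SO(4) singlet be Dirichlet on the IR brane. The zero modes are $q_L$ and $t_R$, and there is a single block, with $x=\frac54X(1-X)$ and $X=v^2/f^2$. We take the rest of the potential to be linear in $X$, with its coefficient adjusted to give the observed $v$. At the minimum $m_h^2=4X(1-X)V_{XX}/f^2$, and Eq.~(\ref{eq:V}) gives
\begin{equation}
 m_h^2=\frac{3}{\pi^2f^2}\int_0^\infty\! ds\,s
 \left[\frac{x}{Q+x}+\frac{(1-2X)^2}{2X(1-X)}\,\frac{x^2}{(Q+x)^2}\right].
\label{eq:mh14}
\end{equation}
The integrand decreases with $Q$. By Eq.~(\ref{eq:dom}), any background can be replaced by an elliptic one with the same $m_t$, $v$ and $f$, without raising $m_h$ or lowering $M$.

At leading order in $v/f$, the first term of Eq.~(\ref{eq:mh14}) gives Eq.~(\ref{eq:PR}) with $M$ replaced by $\Lambda_0$. For $m_h=125$~GeV and a running mass $m_t=160$~GeV, as in Ref.~\cite{PR}, this means $\Lambda_0<1.42f$. Since $m_0=2m_tf/(\sqrt5\,v)\simeq0.58f$, Eq.~(\ref{eq:bound5}) yields
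\begin{equation}
 M<2.2\,f
\end{equation}
for every warp factor and mass profile.

When $t_L$ and $t_R$ both mix with operators in the ${\bf 5}$, Ref.~\cite{PR} shows that, to leading order in $v/f$ and in the mixings,
\begin{equation*}
 m_h^2\geq\frac{3}{\pi^2f^2}\int_0^\infty\! ds\,\frac{|M_t|^2}{\Pi_L\Pi_R}.
\end{equation*}
Eq.~(\ref{eq:PR}), or $M<1.42f$, follows if $M_t$ has a single pole. Without this assumption the integral is still at least $m_t^2\Lambda^2$, by Eq.~(\ref{eq:Wtop}). Eq.~(\ref{eq:03}) then gives, for $f$ between $0.5$ and $1.3$~TeV,
\begin{equation}
 M<4.8\,f
\end{equation}
for any number of partners, or a continuum. (If $M>40m_t$, conditions (i)--(iii) also hold with $M=40m_t$. Then $\Lambda>12m_t$, which is excluded in this range of $f$.) We do not expect this last number to be optimal.

\section{Conclusions}
\label{sec:concl}

We have determined how far the one-loop mass of a PGB Higgs can be separated from the first resonance. For a bulk multiplet the problem has an exact solution. The background $w\propto\dn^2$ gives the smallest potential for a given light mass and KK mass, and improves on AdS by one power of a logarithm. A general strong sector can gain a second power, with coefficient $\pi^2$, and no more as long as the loop integrand keeps its sign.

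It follows that the link between a light Higgs and light partners survives when the spectrum is not truncated. A suppression by a power of $m/M$ cannot come from the geometry or from the number of resonances alone. It requires a cancellation, either between different sectors or between different ranges of loop momentum. The exact optimum for a general strong sector at finite $M/m$ remains to be found.

\section*{Appendix}

We first solve the elliptic model, using Hermite's method for the Lam\'e equation~\cite{WW}. Set $M=1$ and $t=\dn^2z$, so that $t'^2=4t(1-t)(t-k'^2)$. The function $\psi=\sqrt w\,A$ obeys $\psi''=(s+1+k'^2-2t)\psi$. With $Y=s+t$ and $P=s(s+k'^2)(s+1)$, substitution gives
\begin{equation}
\begin{gathered}
 2YY''-Y'^2+4P=4(s+1+k'^2-2t)Y^2,\\
 \frac{\partial}{\partial s}\frac{\sqrt P}{Y}
 =\frac1{2\sqrt P}\left[Y+\frac12\left(\frac{Y'}{Y}\right)'\,\right].
\end{gathered}
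\label{eq:ids}
\end{equation}
By the first identity, the solutions for $A$ are $\sqrt{Y/w}\,\cosh\chi$ and $\sqrt{Y/w}\,\sinh\chi$, with $\chi=\sqrt P\int_0^zdz/Y$. Both $Y'$ and $w'$ vanish on the branes. It follows that $T_{12}T_{21}=\sinh^2\kappa_*$, where
\begin{equation}
 \kappa_*=\sqrt P\int_0^K\frac{dz}{s+\dn^2z}.
\label{eq:kexpl}
\end{equation}
In particular $\kappa_*=K\sqrt s+o(1)$ at large $|s|$. Integrating the second identity over $z$ gives $d\kappa_*/ds=(Ks+E)/2\sqrt P$, which is Eq.~(\ref{eq:kstar}).

For the lower bound in Eq.~(\ref{eq:bracket}), put $s=-\sigma=-1-r^2$ and $\kappa_*=i\vartheta(r)$. Then $\vartheta(0)=\pi/2$ and
\begin{equation*}
 0\leq\frac{d\vartheta}{dr}=\frac{K\sigma-E}{\sqrt{\sigma(\sigma-k'^2)}}\leq K ,
\end{equation*}
because $k'^2K\leq E\leq K$. Apart from $s=0$, the zeros of $Q_*$ are double and lie at $\vartheta(r_j)=j\pi$. Thus $r_j\geq(j-\frac12)\pi/K$. With $q=\sqrt{1+s}$, we obtain for $s>0$
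\begin{equation*}
 \frac{m_0^2Q_*}{s}=\prod_{j\geq1}\left(1+\frac{s}{1+r_j^2}\right)^2
 \leq\frac{\cosh^2Kq}{\cosh^2K}\leq e^{2K(q-1)} .
\end{equation*}
Inserting this in Eq.~(\ref{eq:Lambda0}), with $ds=2q\,dq$, gives the lower bound.

For the upper bound, define
\begin{equation*}
 \delta=\kappa_*-\mathop{\rm arcsinh}\frac{\sqrt s}{k'},\qquad
 \delta_0=K(q-1)-\ln\frac{1+q}{2}\geq0 .
\end{equation*}
Eq.~(\ref{eq:kstar}) gives
\begin{equation*}
 2q\sqrt{s(s+k'^2)}\;\frac{d(\delta-\delta_0)}{ds}
 =E-1-\left(K-\frac1{1+q}\right)\left(\sqrt{s(s+k'^2)}-s\right).
\end{equation*}
The right side is positive at $s=0$ and decreasing, so $\delta-\delta_0$ has no interior minimum. It starts at zero and tends to $K-\ln(4/k')>0$. Hence $\delta\geq\delta_0$, and $\sinh\kappa_*\geq\sqrt s\,e^{\delta_0}/k'$. Therefore
\begin{equation*}
 \frac{s}{m_0^2Q_*}\leq E^2\left(\frac{1+q}2\right)^2e^{-2K(q-1)},
\end{equation*}
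whose integral is the upper bound.

We next take the limit of Eq.~(\ref{eq:Rn}). The orthogonal polynomial is the Jacobi polynomial
\begin{equation*}
 p_n(s)=\frac{P_n^{(1,0)}(1-2s/S)}{n+1}
 =\sum_{j=0}^n\frac{(-\tau^2s/4)^j}{j!\,(j+1)!}\prod_{i=1}^j\left[1-\frac{i^2}{(n+1)^2}\right],
\end{equation*}
and $\int_0^Sp_n^2\,ds=S/(n+1)^2=4/\tau^2$. It tends pointwise to $2J_1(\tau\sqrt s)/(\tau\sqrt s)$, whose square has the same integral. So $p_n^2$, restricted to $[0,S]$, converges in $L^1$. The standard integral
\begin{equation*}
 \int_0^\infty\frac{p\,J_1(\tau p)^2}{p^2+\sigma}\,dp=I_1(\tau\sqrt\sigma)\,K_1(\tau\sqrt\sigma)
\end{equation*}
then gives $R_n\to R$. Since $p_n(-\sigma)$ increases with $n$, we have $R_n\leq4/[\tau p_1(-\sigma)]^2$, which is integrable. Dominated convergence gives Eq.~(\ref{eq:explicit}).

Finally we derive Eq.~(\ref{eq:quad}). Integrate $B(y)H_1^{(1)}(\tau y)/J_1(\tau y)$ around the half-strip $\re y>0$, $0<\im y<b$, passing above the poles, and take the real part. On the real axis $\re(H_1^{(1)}/J_1)=1$. On the imaginary axis $B$, $H_1^{(1)}/J_1$ and $dy$ are all imaginary, so that side does not contribute. The right side, taken midway between two poles, vanishes in the limit because of the Gaussian factor. The residues at $0$ and $j_n/\tau$ are
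\begin{equation*}
 -\frac{4iB'(0)}{\pi\tau^2},\qquad
 -\frac{2iB(j_n/\tau)}{\pi\tau j_nJ_1'(j_n)^2},
\end{equation*}
where the second follows from the Wronskian of $J_1$ and $Y_1$. The indentations multiply them by $-i\pi/2$ and $-i\pi$, respectively, and Eq.~(\ref{eq:quad}) follows.

\begin{thebibliography}{99}
\bibitem{KG} D.~B.~Kaplan and H.~Georgi, Phys.\ Lett.\ B {\bf 136} (1984) 183.
\bibitem{CNP} R.~Contino, Y.~Nomura and A.~Pomarol, Nucl.\ Phys.\ B {\bf 671} (2003) 148, hep-ph/0306259.
\bibitem{Hosotani} Y.~Hosotani, Phys.\ Lett.\ B {\bf 126} (1983) 309.
\bibitem{ACP} K.~Agashe, R.~Contino and A.~Pomarol, hep-ph/0412089.
\bibitem{Falkowski} A.~Falkowski, hep-ph/0610336.
\bibitem{Archer} P.~R.~Archer, arXiv:1403.8048.
\bibitem{Croon} D.~Croon, B.~M.~Dillon, S.~J.~Huber and V.~Sanz, arXiv:1510.08482.
\bibitem{Continuum} C.~Cs\'aki, G.~Lee, S.~J.~Lee, S.~Lombardo and O.~Telem, arXiv:1811.06019.
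\bibitem{MPW} O.~Matsedonskyi, G.~Panico and A.~Wulzer, arXiv:1204.6333.
\bibitem{MSS} D.~Marzocca, M.~Serone and J.~Shu, arXiv:1205.0770.
\bibitem{PR} A.~Pomarol and F.~Riva, arXiv:1205.6434.
\bibitem{Das} T.~Das, G.~S.~Guralnik, V.~S.~Mathur, F.~E.~Low and J.~E.~Young, Phys.\ Rev.\ Lett.\ {\bf 18} (1967) 759.
\bibitem{Twin} Z.~Chacko, H.-S.~Goh and R.~Harnik, hep-ph/0506256.
\bibitem{MW} W.~Magnus and S.~Winkler, {\it Hill's Equation} (Interscience, 1966).
\bibitem{GGH} H.~Georgi, A.~K.~Grant and G.~Hailu, hep-ph/0007350.
\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, Math.\ USSR Sbornik {\bf 26} (1975) 493.
\bibitem{KK} P.~Kargaev and E.~Korotyaev, Commun.\ Math.\ Phys.\ {\bf 169} (1995) 597; math/0607814.
\bibitem{Witten} E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 51} (1983) 2351.
\bibitem{FO} C.~Frappier and P.~Olivier, Math.\ Comp.\ {\bf 60} (1993) 303.
\bibitem{Ogata} H.~Ogata, Publ.\ RIMS Kyoto Univ.\ {\bf 41} (2005) 949.
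\bibitem{SSS} C.~A.~Scrucca, M.~Serone and L.~Silvestrini, hep-ph/0304220.
\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, {\it A Course of Modern Analysis}, 4th ed.\ (Cambridge, 1927), chapter~23.
\end{thebibliography}

\end{document}
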